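\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\overline{\Gamma}}
\DeclareMathOperator{\supp}{supp}

\title[The local limit theorem in relatively hyperbolic groups]{A short proof of the local limit theorem in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Dussaule proved that $p_n(x,y)\sim C_{x,y}R^{-n}n^{-3/2}$ for finitely supported, symmetric, non-spectrally degenerate random walks on non-elementary relatively hyperbolic groups.
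We derive this theorem directly from the weak Ancona inequalities, with no automaton and no thermodynamic formalism.
The second derivative of the Green function is written as an integral over triples of points, and its asymptotic follows from the uniqueness of a conformal measure.
The proof also applies to all spectrally positive-recurrent random walks.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finitely supported probability measure on a group $\Gamma$, and let $p_n(x,y)=\mu^{*n}(x^{-1}y)$ be the transition probabilities of the associated random walk.
Throughout, $\mu$ is symmetric and admissible, meaning that its support generates $\Gamma$.
The period $q$ of the walk is then $1$ (the aperiodic case) or $2$.
The Green function is
$$G_r(x,y)=\sum_{n\geq0}p_n(x,y)r^n,$$
and $R$ denotes its radius of convergence.
A local limit theorem is an asymptotic equivalent of $p_n(x,y)$ as $n\to\infty$.

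In groups with hyperbolic features, the typical answer is $C_{x,y}R^{-n}n^{-3/2}$.
This is due to P.~Gerl and W.~Woess \cite{GW} and S.~Lalley \cite{Lalley} for free groups, to S.~Gou\"ezel and S.~Lalley \cite{GL} for cocompact Fuchsian groups, and to S.~Gou\"ezel \cite{Gouezel} for non-elementary hyperbolic groups.
In free products, the same answer holds in what W.~Woess calls the typical case \cite{Woess}, but D.~Cartwright \cite{Cartwright} showed that the factors can impose other exponents.

Suppose that $\Gamma$ is relatively hyperbolic, and let $\Omega_0$ be a finite set of representatives of the conjugacy classes of maximal parabolic subgroups.
For $\HH\in\Omega_0$, let $p_\HH$ be the first return kernel to $\HH$ associated with $R\mu$, and let $R_\HH$ be the radius of convergence of $\sum_np_\HH^{(n)}(e,e)t^n$.
Following \cite{DG}, the walk is \emph{non-spectrally degenerate} if $R_\HH>1$ for all $\HH\in\Omega_0$.
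We give a new proof of the main theorem of \cite{D2}.

\begin{theorem}[M.~Dussaule]\label{main}
Let $\mu$ be a finitely supported, admissible, symmetric and non-spectrally degenerate probability measure on a non-elementary relatively hyperbolic group $\Gamma$.
For all $x,y\in\Gamma$ there is $C_{x,y}>0$ such that
$$p_n(x,y)\sim C_{x,y}R^{-n}n^{-3/2}.$$
If $q=2$, then $n$ is restricted to the parity of the distance from $x$ to $y$ in the Cayley graph defined by $\supp\mu$.
\end{theorem}

The argument gives slightly more.
Write $g_r(x)=G_r(e,x)$ and $W_r(x,y,z)=G_r(x,y)G_r(y,z)G_r(z,x)$, and set
$$I^{(1)}(r)=\sum_{x\in\Gamma}g_r(x)^2,\quad I^{(2)}(r)=\sum_{y,z\in\Gamma}W_r(e,y,z),\quad I^{(2)}_\HH(r)=\sum_{b,c\in\HH}W_r(e,b,c).$$
The first two sums play the role of the first two derivatives of $G_r(e,e)$.
As in \cite{D1}, the walk is \emph{spectrally positive-recurrent} if $I^{(1)}(R)=\infty$ and $I^{(2)}_\HH(R)<\infty$ for all $\HH\in\Omega_0$.
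We show in Section~\ref{Sfirst} that non-spectrally degenerate walks have this property, so that Theorem~\ref{main} is a consequence of the next statement.

\begin{theorem}\label{mainPR}
The conclusion of Theorem~\ref{main} still holds if $\mu$ is assumed to be spectrally positive-recurrent instead of non-spectrally degenerate.
Moreover,
$$C_{x,y}=\frac{q}{2\sqrt{\pi\tau}}\int K(x,\xi)K(y,\xi)\,d\lambda(\xi),$$
where $K$ is the Martin kernel at $R$, the measure $\lambda$ is given by Proposition~\ref{measure} and the number $\tau$ by Theorem~\ref{second}.
\end{theorem}

Under this hypothesis, \cite{D1} determines $p_n(e,e)$ up to a bounded factor, and to our knowledge the exact asymptotic was not known (see the introduction of \cite{DPT}).
The examples of \cite{DPT} show that the finiteness of $I^{(2)}_\HH(R)$ cannot be dropped.

\medskip
We now describe the proof.
As in \cite{GL,Gouezel,D2}, the central point is that $I^{(2)}(r)/I^{(1)}(r)^3$ has a positive finite limit as $r\to R$.
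Those papers obtain it by coding geodesics with an automaton and perturbing a transfer operator.
In \cite{D2} this requires countable Markov shifts, the Keller--Liverani theorem, a comparison between the components of the automaton, and the a priori estimates of \cite{D1}.

We keep instead the symmetry between the three vertices of a triangle.
Introduce the Martin kernel, the Na\"im kernel and a probability measure on $\Gamma$:
$$K_r(x,y)=\frac{G_r(x,y)}{g_r(y)},\qquad\Theta_r(x,y)=\frac{G_r(x,y)}{g_r(x)g_r(y)},\qquad\lambda_r(x)=\frac{g_r(x)^2}{I^{(1)}(r)}.$$
Then
\begin{equation}\label{key}
\frac{W_r(x,y,z)}{I^{(1)}(r)^3}=\Theta_r(x,y)\Theta_r(y,z)\Theta_r(z,x)\,\lambda_r(x)\lambda_r(y)\lambda_r(z).
\end{equation}
Now $I^{(2)}(r)$ is the sum of $W_r$ over $\Gamma^3$ modulo translations.
We sum over triangles whose center is near $e$, rather than over triangles with a vertex at $e$.
On these triangles the Na\"im kernels are bounded.
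It is then enough to know that $\Theta_r$ and $\lambda_r$ converge, and that triangles centered deep in a cusp contribute little.
No rate of convergence is needed.

Apart from standard facts on relatively hyperbolic groups, random walks and measures, we use a single result: the weak Ancona inequalities of M.~Dussaule and I.~Gekhtman \cite{DG}.
They are also an input of \cite{D2}, and they hold whether or not the walk is spectrally degenerate.
We use neither the strong Ancona inequalities nor any result of \cite{D1,D2}.

Several ingredients have earlier sources.
The reduction to $I^{(2)}/(I^{(1)})^3$ and the Tauberian step come from \cite{GL}.
Cutting triangles into tripods is how rough estimates are proved in \cite{GL,Gouezel,D1}, and a partition of unity along a geodesic is used in \cite{GL,D2}.
Conformal measures built from the square of the Green function appear as an auxiliary tool in \cite{Gouezel,D2}, and in the work of F.~Ledrappier and S.~Lim on Brownian motion \cite{LL}; see also \cite{DWY}.
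Our uniqueness proof is D.~Sullivan's shadow argument \cite{Sullivan}.
The convergence of Martin kernels at conical points is known \cite{GGPY,DG}, and our proof of it ends with A.~Ancona's cone argument \cite{Ancona}.
Proposition~\ref{divergence} is an inequality in the spirit of U.~Haagerup's \cite{Haagerup}.

\subsection{Organization of the paper}
Section~\ref{Sback} fixes the geometric setting and states the Ancona inequalities.
In Section~\ref{Sfirst}, an operator norm estimate shows that $I^{(1)}(R)=\infty$.
Section~\ref{Sboundary} establishes the convergence of $K_r$, $\Theta_r$ and $\lambda_r$.
We integrate \eqref{key} in Section~\ref{Ssecond} and deduce the local limit theorem in Section~\ref{SLLT}.

\section{Background}\label{Sback}

From now on, $\Gamma$ is a non-elementary relatively hyperbolic group; the set $\Omega_0$ may be empty.
The parameter $r$ lies in $[1,R]$, and $r\to R$ means that $r$ tends to $R$ from below.
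The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants independent of $r$ and of the points involved.
Any further dependence is shown by a subscript.

\subsection{Relatively hyperbolic groups}
We work in the cusped graph $X$ of Groves and Manning \cite{GM}.
Choose a finite symmetric generating set $S$ of $\Gamma$ such that $S\cap\HH$ generates $\HH$ for every $\HH\in\Omega_0$.
The graph $X$ is the Cayley graph of $\Gamma$ with a \emph{horoball} attached to each coset $Q=\gamma\HH$, $\HH\in\Omega_0$.
This horoball has vertices $(a,k)$, where $a\in Q$ and $k\geq0$ is the \emph{depth}, and $(a,0)$ is identified with $a$.
Edges join $(a,k)$ to $(a,k+1)$, and $(a,k)$ to $(b,k)$ when $a^{-1}b$ has length at most $2^k$ in $\HH$.
Thus a path can only enter or leave the part of positive depth through a point of $Q$.
We write $d$ for the distance in $X$ and $|x|=d(e,x)$.

The graph $X$ is locally finite and hyperbolic, and $\bG=\Gamma\cup\partial X$ is the Bowditch compactification of $\Gamma$; see \cite[Theorem~3.25]{GM}, \cite{Hruska} and \cite{Bowditch}.
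It is compact and metrizable, and every $\Gamma$-orbit in $\partial X$ is infinite.
All geodesic rays contained in a given horoball converge to the same point, the \emph{parabolic point} of that horoball \cite[Lemma~3.11]{GM}.
Let $\Lambda$ be the complement in $\partial X$ of the countable set of parabolic points.
A geodesic ray converging to a point of $\Lambda$ therefore contains infinitely many points of $\Gamma$.

The Gromov product of vertices is $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$.
We extend it to $x,y\in\partial X$ by taking the lower limit as vertices tend to $x$ and $y$.
Fix an integer $\delta\geq1$ with the following standard properties \cite[Chapter~III.H]{BH}.
\begin{itemize}
\item[(H1)] We have $(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta$, including for boundary points. The upper limit of $(x'|y')_o$ as $x'\to x$, $y'\to y$ is at most $(x|y)_o+\delta$.
\item[(H2)] Two vertices on geodesics $[o,x]$ and $[o,y]$, at the same distance $k\leq(x|y)_o$ from $o$, are within $\delta$ of each other.
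\item[(H3)] Any three vertices $x,y,z$ have a \emph{center}, that is, a vertex $m$ such that $(x|y)_m$, $(y|z)_m$ and $(z|x)_m$ are at most $\delta$.
\end{itemize}
The sets $\{y:(y|\xi)_e>k\}$ form a basis of neighborhoods of $\xi\in\partial X$, and $(x|y)_e$ is bounded on $U\times V$ whenever $U,V\subset\bG$ are closed and disjoint.
If $z$ is a vertex on a geodesic ray from $o$ to $\xi$, then $(z|\xi)_o\geq d(o,z)-\delta$ by (H1).
Since Gromov products of vertices lie in $\frac12\mathbb Z$, any vertex $z$ satisfies $(z|y)_o\geq(z|\xi)_o$ for all $y$ close enough to $\xi$.

\subsection{The Green function and spectral degeneracy}
Let $Pu(x)=\sum_yp_1(x,y)u(y)$.
This operator is self-adjoint on $\ell^2(\Gamma)$, and $1/R$ is both its norm and the top of its spectrum.
For $r<R$ we thus have $G_r=(1-rP)^{-1}$ and $\|G_r\|=(1-r/R)^{-1}$.
As $\Gamma$ is non-amenable, $R>1$ and $G_R$ is finite; see \cite[Corollary~12.5 and Theorem~7.8]{Woess}.
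We write $g=g_R$, so that $g_r$ increases to $g$.
Cutting paths at their first visit to $z$ gives
\begin{equation}\label{trivial}
G_r(x,z)G_r(z,y)\leq g(e)\,G_r(x,y).
\end{equation}
In particular,
\begin{equation}\label{harnack}
\frac{g_r(x)}{g(e)}\leq K_r(x,y)\leq\frac{g(e)}{g_r(x)}\leq\frac{g(e)}{g_1(x)}.
\end{equation}

\begin{lemma}\label{bounded}
If $R_\HH>1$, then the restriction of $G_R$ to $\HH\times\HH$ is a bounded operator on $\ell^2(\HH)$, and $I^{(2)}_\HH(R)<\infty$.
\end{lemma}

\begin{proof}
The kernel $p_\HH$ is symmetric and $\HH$-invariant.
Let $\tilde p(h,h')=p_\HH(h,h')1_F(h^{-1}h')$, with $F\subset\HH$ finite and symmetric.
Kesten's formula \cite{Kesten} gives $\|\tilde p\|=\lim\tilde p^{(2n)}(e,e)^{1/2n}\leq1/R_\HH$.
Letting $F$ exhaust $\HH$, we get $\|p_\HH\|<1$.
Cutting paths at their visits to $\HH$ shows that the restriction of $G_R$ equals $\sum_np_\HH^{(n)}$, so it is bounded.
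Finally, $I^{(2)}_\HH(R)$ is a diagonal entry of its cube.
\end{proof}

\subsection{Relative Ancona inequalities}
For $0<\rho<1$, the Floyd distance $\varrho_z$ is the path metric on the Cayley graph in which an edge at word distance $n$ from $z$ has length $\rho^n$.
The completion of $(\Gamma,\varrho_e)$ is compact.
By V.~Gerasimov's map theorem \cite{Gerasimov}, we can fix $\rho$ so that the identity of $\Gamma$ extends to a continuous map from this completion to $\bG$.
The following is the weak half of \cite[Theorem~1.6]{DG}.

\begin{theorem}[M.~Dussaule and I.~Gekhtman]\label{floyd}
Let $\mu$ be finitely supported, admissible and symmetric.
For every $\epsilon>0$ there is $C$ such that $G_r(x,y)\leq CG_r(x,z)G_r(z,y)$ for all $r\in[1,R]$ and all $x,y,z\in\Gamma$ with $\varrho_z(x,y)>\epsilon$.
\end{theorem}

\begin{corollary}\label{ancona}
If $x,y,z\in\Gamma$ and $(x|y)_z\leq D$, then $G_r(x,y)\asymp_DG_r(x,z)G_r(z,y)$.
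\end{corollary}

\begin{proof}
The lower bound is \eqref{trivial}, and we may assume $z=e$.
Suppose that $(x_n|y_n)_e\leq D$ and $\Theta_{r_n}(x_n,y_n)\to\infty$.
By \eqref{harnack}, both $x_n$ and $y_n$ leave every finite set.
By Theorem~\ref{floyd}, $\varrho_e(x_n,y_n)\to0$.
Along a subsequence, $x_n$ and $y_n$ thus have the same limit in the Floyd completion, hence in $\partial X$.
This forces $(x_n|y_n)_e\to\infty$, a contradiction.
\end{proof}

We record two consequences.
\begin{itemize}
\item[(A1)] If $U,V\subset\bG$ are closed and disjoint, then $\Theta_r(x,y)$ is bounded for $x\in U\cap\Gamma$ and $y\in V\cap\Gamma$, uniformly in $r$.
\item[(A2)] If a path in $X$ from $x\in\Gamma$ to $y\in\Gamma$ has length at most $d(x,y)+2\delta$ and visits $z_1,\dots,z_k\in\Gamma$ in this order, then
$$G_r(x,y)\lesssim_kG_r(x,z_1)G_r(z_1,z_2)\cdots G_r(z_k,y).$$
\end{itemize}
For (A2), note that every subpath is also within $2\delta$ of being shortest, and apply Corollary~\ref{ancona} $k$ times.

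\section{Divergence of the first derivative of the Green function}\label{Sfirst}

\begin{proposition}\label{divergence}
If $\mu$ is non-spectrally degenerate, then $(1-r/R)^{-1}\lesssim I^{(1)}(r)^2$ for $r<R$.
In particular, $\mu$ is spectrally positive-recurrent.
\end{proposition}

\begin{proof}
For each vertex of $X$ other than $e$, choose a neighbor closer to $e$.
This defines a spanning tree, whose branches $[e,x]$ are geodesics.
For $a,x\in\Gamma$, write $a\preceq x$ if $a\in[e,x]$.
Fix $r<R$ and define two kernels on $\Gamma$:
$$A(a,x)=G_r(a,x)1_{a\preceq x},\qquad B(a,b)=G_R(a,b)1_{a^{-1}b\in\{e\}\cup S\cup\bigcup_{\Omega_0}\HH}.$$
Inequalities between kernels are meant entry by entry.
Then $A$ is bounded on $\ell^2(\Gamma)$ because $0\leq A\leq G_r$, and $B$ is bounded by Lemma~\ref{bounded}.
Also $B\geq\mathrm{Id}$.

We first bound $\|A\|$.
The entry $AA^*(a,a')=\sum_xA(a,x)A(a',x)$ vanishes unless $a\preceq a'$ or $a'\preceq a$.
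If $a\preceq a'$, then (A2) gives
$$AA^*(a,a')=\sum_{x\succeq a'}G_r(a,x)G_r(a',x)\lesssim G_r(a,a')\,I^{(1)}(r).$$
Hence $AA^*\lesssim I^{(1)}(r)(A+A^*)$.
Taking norms and dividing by $\|A\|$, we get $\|A\|\lesssim I^{(1)}(r)$.

Now let $x,y\in\Gamma$, and let $m\in[e,x]$ and $m'\in[e,y]$ be at distance $\lfloor(x|y)_e\rfloor$ from $e$.
By (H2), $d(m,m')\leq\delta$.
Follow the tree from $x$ to $m$, a geodesic from $m$ to $m'$, and the tree from $m'$ to $y$.
This path has length at most $d(x,y)+1+\delta$.
Let $a\preceq x$ be the last point of $\Gamma$ on its first piece, and $b\preceq y$ the first point of $\Gamma$ on its third piece.
From $a$ to $b$, the path visits $\Gamma$ at points $a=a_0,a_1,\dots,a_k=b$, with $k\leq\delta+2$.
Two consecutive visits are adjacent in the Cayley graph or are joined inside a horoball, so $G_r(a_i,a_{i+1})\leq B(a_i,a_{i+1})$.
By (A2), $G_r(x,y)\lesssim A(a,x)B^k(a,b)A(b,y)$.
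Therefore $G_r\lesssim A^*B^{\delta+2}A$, and
$$(1-r/R)^{-1}=\|G_r\|\lesssim\|A\|^2\lesssim I^{(1)}(r)^2.$$
Thus $I^{(1)}(R)=\infty$, and Lemma~\ref{bounded} gives the other half of positive-recurrence.
\end{proof}

In the rest of the paper, $\mu$ is only assumed to be spectrally positive-recurrent.

\section{Convergence at the boundary}\label{Sboundary}

\subsection{The Martin and Na\"im kernels}
Both kernels are handled by truncating a superharmonic function.

\begin{lemma}\label{truncation}
Let $u\geq0$ satisfy $rPu\leq u$ and $u(e)=1$, and let $N\geq1$.
Put $w=\min\{u,Ng_r\}$ and $\sigma=g_r\cdot(w-rPw)$.
Then $\sigma$ is a probability measure on $\Gamma$, and
$$w(x)=\sum_{a\in\Gamma}K_r(x,a)\sigma(a).$$
Moreover, $\sigma(a)=0$ if $rPu(a)=u(a)$ and $u\leq Ng_r$ on $\{a\}\cup a\supp\mu$.
\end{lemma}

\begin{proof}
Since $rPg_r\leq g_r$, we have $rPw\leq w$, so $\sigma\geq0$.
Write
$$w=\sum_{k<n}(rP)^k(w-rPw)+(rP)^nw.$$
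The last term is at most $N(rP)^ng_r$, which at each point is the tail of a convergent series.
Hence $w=G_r(w-rPw)$, which is the stated formula.
At $x=e$, it shows that $\sigma$ has mass $w(e)=1$.
The last assertion is immediate.
\end{proof}

A step of the walk changes $(\cdot|\xi)_e$ by a bounded amount.
So each neighborhood $U$ of $\xi\in\partial X$ contains a smaller one $U'$ such that points of $\Gamma\cap U'$ cannot leave $U$ in one step.
We call such a $U'$ an \emph{inner} neighborhood for $U$.

\begin{proposition}\label{kernels}
Let $\xi,\eta\in\Lambda$ be distinct.
\begin{enumerate}
\item For $x\in\Gamma$, $K_r(x,y)$ has a limit $K(x,\xi)>0$ as $(r,y)\to(R,\xi)$, and $RPK(\cdot,\xi)=K(\cdot,\xi)$.
\item $\Theta_r(x,y)$ has a limit $\Theta(\xi,\eta)$ as $(r,x,y)\to(R,\xi,\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathcal C$ be the cone of functions $u\geq0$ such that $RPu=u$ and $u/g$ is bounded outside each neighborhood of $\xi$.
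By admissibility, its non-zero elements are positive.
By \eqref{harnack}, the functions $K_r(\cdot,y)$ form a relatively compact family for pointwise convergence.
Their limit points as $(r,y)\to(R,\xi)$ equal $1$ at $e$, and they belong to $\mathcal C$ by (A1) and the finiteness of $\supp\mu$.
It remains to show that $\mathcal C$ has only one element with $u(e)=1$.

Fix $x\in\Gamma$, and choose $z\in\Gamma$ on a ray from $e$ to $\xi$ with $|z|>|x|+2\delta$.
For $y$ in a neighborhood $U$ of $\xi$, we have $(e|y)_z=|z|-(z|y)_e\leq\delta$.
Since $(e|x)_z\geq|z|-|x|>2\delta$, (H1) gives $(x|y)_z\leq2\delta$.
Applying Corollary~\ref{ancona} to $G_R(x,y)$ and $G_R(e,y)$, we get
$$K_R(x,y)\asymp K_R(x,z)\qquad(y\in U\cap\Gamma),$$
with constants independent of $x$.
Let $u\in\mathcal C$ with $u(e)=1$.
For large $N$, we have $u\leq Ng$ at $x$ and outside an inner neighborhood for $U$.
The measure $\sigma$ of Lemma~\ref{truncation}, with $r=R$, is then carried by $U$, so $u(x)=w(x)\asymp K_R(x,z)$.

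Consequently, $u/u(e)\asymp v/v(e)$ for all non-zero $u,v\in\mathcal C$.
Let $t=\inf u/v$.
Then $u-tv\in\mathcal C$.
If this function were non-zero, it would dominate a positive multiple of $v$, contradicting the choice of $t$.
So $u=tv$, as required.

(2) Take disjoint closed neighborhoods $U$ of $\xi$ and $V$ of $\eta$, and let $N\geq1$ bound $\Theta_r$ on $U\times V$.
For $y\in V\cap\Gamma$, let $\sigma_{r,y}$ be the measure that Lemma~\ref{truncation} associates with $u=K_r(\cdot,y)$ and $N$.
On $U$ we have $rPu=u\leq Ng_r$.
Hence $\sigma_{r,y}$ vanishes on a fixed inner neighborhood $U'$ for $U$, and for $x\in U\cap\Gamma$,
\begin{equation}\label{naim}
\Theta_r(x,y)=\frac{w(x)}{g_r(x)}=\sum_{a\notin U'}\Theta_r(x,a)\,\sigma_{r,y}(a).
\end{equation}
Let $(r,x,y)\to(R,\xi,\eta)$.
By (1), $\sigma_{r,y}$ converges pointwise to the measure associated with $K(\cdot,\eta)$, $R$ and $N$.
All these measures have mass $1$, so the convergence holds in $\ell^1(\Gamma)$ by Scheff\'e's lemma.
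The factors $\Theta_r(x,a)$ in \eqref{naim} are eventually bounded, uniformly in $a\notin U'$, by (A1).
They converge to $K(a,\xi)/g(a)$ by (1).
Therefore \eqref{naim} converges.
\end{proof}

Being defined as limits in this way, $K(x,\cdot)$ and $\Theta$ are continuous on their domains.
We will pass to the limit in integrals by the following standard fact.
\begin{itemize}
\item[($*$)] Let $\nu_n\to\nu$ weakly be probability measures on a compact metric space, with each $\nu_n$ carried by a fixed countable set $Z$.
Let $f_n$ be uniformly bounded functions on $Z$.
If, for $\nu$-almost every $z$, we have $f_n(z_n)\to f(z)$ whenever $z_n\in Z$ tends to $z$, then $\int f_n\,d\nu_n\to\int f\,d\nu$.
\end{itemize}
To see this, realize $\nu_n$ and $\nu$ as the laws of almost surely convergent random variables (Skorokhod's theorem) and use dominated convergence.

\subsection{The conformal measure}
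Call a finite Borel measure $\nu$ on $\Lambda$ \emph{conformal} if
$$\nu(z^{-1}E)=\int_EK(z,\xi)^2\,d\nu(\xi)$$
for all $z\in\Gamma$ and all Borel sets $E\subset\Lambda$.
If $\nu\neq0$, its support in $\partial X$ is $\Gamma$-invariant, hence infinite.

\begin{lemma}\label{unique}
There is at most one conformal probability measure.
\end{lemma}

\begin{proof}
For $z\in\Gamma$, consider the shadow $\OO_D(z)=\{\xi\in\Lambda:(z|\xi)_e\geq|z|-D\}$, which is open in $\Lambda$.
If $y$ is close to a point of this shadow, then $(e|y)_z\leq D$.
By Corollary~\ref{ancona}, $K(z,\cdot)\asymp_D1/g(z)$ on $\OO_D(z)$.
So a conformal measure $\nu\neq0$ satisfies
$$\nu(\OO_D(z))\asymp_Dg(z)^2\,\nu(z^{-1}\OO_D(z)).$$
Choose disjoint closed sets $U_1,U_2\subset\partial X$ of positive measure, and let $D_0$ bound $(\cdot|\cdot)_e$ on $U_1\times U_2$.
Given $z$, (H1) shows that $(z^{-1}|\cdot)_e\leq D_0+\delta$ on one of the two sets, say $U_i$.
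For $\xi\in U_i$ this reads $(e|z\xi)_z\leq D_0+\delta$, whence $(z|z\xi)_e\geq|z|-D_0-2\delta$.
Thus $z^{-1}\OO_D(z)\supset U_i\cap\Lambda$ when $D\geq D_0+2\delta$.
For every large $D$ we obtain
\begin{equation}\label{shadow}
\nu(\OO_D(z))\asymp_{D,\nu}g(z)^2.
\end{equation}

Let $\nu,\nu'$ be non-zero conformal measures, and fix $D\geq\delta$ large enough for both.
Let $V$ be open in $\Lambda$.
The shadows $\OO_D(z)$ contained in $V$ cover $V$.
Indeed, if $z\in\Gamma$ is far enough along a ray from $e$ to $\xi\in V$, then $\xi\in\OO_D(z)\subset V$ by (H1).
List these shadows by non-decreasing $|z|$, and keep each one that is disjoint from those already kept.
A discarded shadow $\OO_D(z')$ meets a kept shadow $\OO_D(z)$ with $|z|\leq|z'|$, and two applications of (H1) give $\OO_D(z')\subset\OO_{D+2\delta}(z)$.
Summing over the kept shadows and using \eqref{shadow},
$$\nu(V)\leq\sum_z\nu(\OO_{D+2\delta}(z))\leq C\sum_z\nu'(\OO_D(z))\leq C\nu'(V),$$
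where $C$ does not depend on $V$.
By outer regularity, $\nu\leq C\nu'$.

If there were two distinct conformal probability measures, the positive and negative parts of their difference would be non-zero, conformal and mutually singular.
This contradicts what we have just proved.
\end{proof}

\begin{proposition}\label{measure}
As $r\to R$, the measures $\lambda_r$ converge weakly on $\bG$ to a conformal probability measure $\lambda$ on $\Lambda$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a weak limit along a sequence $r_n\to R$.
By compactness and Lemma~\ref{unique}, it suffices to show that $\lambda$ is carried by $\Lambda$ and conformal.
Since $\lambda_r(x)\leq g(x)^2/I^{(1)}(r)\to0$ and the points of $\Gamma$ are isolated, $\lambda(\Gamma)=0$.

Let $\zeta$ be the parabolic point of the horoball over $o\HH$.
The vertices $v_k=(o,k)$ form a geodesic ray converging to $\zeta$.
Fix $k>\delta$.
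For $x\in\Gamma$ in an open neighborhood $U_k$ of $\zeta$, we have $(x|v_{2k})_o\geq k$.
By (H2), a geodesic from $o$ to $x$ is within $\delta$ of $v_k$ at time $k$, so it is at positive depth in this horoball.
It must later pass through a point $oh$ with $h\in\HH$ and $|h|>k$.
By \eqref{harnack} and (A2), $g_r(x)\lesssim_og(h)G_r(oh,x)$.
Squaring and summing over $x$ gives
$$\lambda_r(U_k)\lesssim_o\sum_{h\in\HH,\ |h|>k}g(h)^2.$$
As $U_k$ is open, the same bound holds for $\lambda(\{\zeta\})$.
The full series is at most $I^{(2)}_\HH(R)<\infty$, so letting $k\to\infty$ gives $\lambda(\{\zeta\})=0$.
Hence $\lambda(\Lambda)=1$.

Finally, $\lambda_r(z^{-1}y)=K_r(z,y)^2\lambda_r(y)$ for all $y,z\in\Gamma$.
Integrate a continuous function of $y\in\bG$ against both sides.
By \eqref{harnack}, Proposition~\ref{kernels} and ($*$), the identity passes to the limit, so $\lambda$ is conformal.
\end{proof}

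Applying ($*$) once more, we get for all $x,y\in\Gamma$
\begin{equation}\label{phi}
\frac{\sum_zG_r(x,z)G_r(z,y)}{I^{(1)}(r)}=\int K_r(x,\cdot)K_r(y,\cdot)\,d\lambda_r\ \underset{r\to R}{\longrightarrow}\ \phi(x,y),
\end{equation}
where $\phi(x,y)=\int K(x,\xi)K(y,\xi)\,d\lambda(\xi)$.
Note that $\phi$ is positive and symmetric, and that $RP\phi(\cdot,y)=\phi(\cdot,y)$.

\section{Asymptotic of the second derivative}\label{Ssecond}

\begin{theorem}\label{second}
As $r\to R$, the ratio $I^{(2)}(r)/I^{(1)}(r)^3$ converges to a number $\tau\in(0,\infty)$.
\end{theorem}

Let $T_D$ be the set of triples $(x,y,z)\in\Gamma^3$ such that $(x|y)_e$, $(y|z)_e$ and $(z|x)_e$ are at most $D$.
The group acts diagonally on triples, and $W_r$ is invariant.
We first show that the triples outside $\Gamma T_D$ contribute little.

\begin{lemma}\label{cusp}
There are numbers $\epsilon_D$, tending to $0$ as $D\to\infty$, such that for $D\geq\delta$ and $r<R$,
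$$\sum_{y,z\,:\,(e,y,z)\notin\Gamma T_D}W_r(e,y,z)\leq\epsilon_D\,I^{(1)}(r)^3.$$
\end{lemma}

\begin{proof}
Let $(e,y,z)\notin\Gamma T_D$, and let $m$ be a center of this triple.
Choose geodesics from $e$, $y$ and $z$ to $m$, and let $a$, $b$ and $c$ be their last points in $\Gamma$.
Any two of these geodesics form a path to which (A2) applies.
Hence
$$W_r(e,y,z)\lesssim G_r(e,a)^2\,G_r(y,b)^2\,G_r(z,c)^2\,W_R(a,b,c).$$
The products $(e|y)_a$, $(e|z)_a$ and $(y|z)_b$ are at most $\delta$, so $(e,y,z)\in aT_{\delta+d(a,b)}$.
Therefore $d(a,b)>D-\delta\geq0$.
In particular $m\notin\Gamma$, so $m$ has positive depth in a horoball, and $a,b,c$ lie in the corresponding coset $a\HH$.
Summing over $y$ and $z$, then over $b$, $c$ and $\HH$, and finally over $a$, we get the result with
$$\epsilon_D=C\sum_{\HH\in\Omega_0}\ \sum_{b,c\in\HH,\ |b|>D-\delta}W_R(e,b,c).$$
This tends to $0$ because each $I^{(2)}_\HH(R)$ is finite.
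\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Fix $D\geq\delta$ and let $D'=D+2\delta$.
By (H1), the sets $T_D$ and $\Gamma^3\setminus T_{D'}$ have disjoint closures in $\bG^3$.
Choose a continuous function $\kappa:\bG^3\to[0,1]$ equal to $1$ on the first set and to $0$ on the second.

If a triple lies in both $T_{D'}$ and $\gamma T_{D'}$, then $|\gamma|\leq L:=2D'+2\delta$.
Indeed, by (H1), at most one of its three entries $x$ has $(x|\gamma)_e>D'+\delta$, and at most one has $(x|e)_\gamma>D'+\delta$.
For a remaining entry, $|\gamma|=(x|\gamma)_e+(x|e)_\gamma\leq L$.
Define a continuous function on $\bG^3$ by
$$\chi(t)=\frac{\kappa(t)}{\max\{1,\sum_{|\gamma|\leq L}\kappa(\gamma^{-1}t)\}}.$$
When $t\in\Gamma^3$ and $\kappa(t)\neq0$, the sum in the denominator equals the invariant quantity $\Sigma(t)=\sum_{\gamma\in\Gamma}\kappa(\gamma^{-1}t)$.
Hence, on $\Gamma^3$,
$$\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}t)=\min\{1,\Sigma(t)\},$$
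which is at most $1$ everywhere and equals $1$ on $\Gamma T_D$.
Every triple can be written uniquely as $\gamma^{-1}(e,y,z)$, so
$$\sum_{t\in\Gamma^3}\chi(t)W_r(t)=\sum_{y,z\in\Gamma}\min\{1,\Sigma(e,y,z)\}\,W_r(e,y,z).$$
Dividing by $I^{(1)}(r)^3$ and using \eqref{key} and Lemma~\ref{cusp}, we obtain
\begin{equation}\label{sandwich}
0\leq\frac{I^{(2)}(r)}{I^{(1)}(r)^3}-\int\chi(x,y,z)\,\Theta_r(x,y)\Theta_r(y,z)\Theta_r(z,x)\,d\lambda_r^{\otimes3}\leq\epsilon_D.
\end{equation}

The integrand vanishes outside $T_{D'}$, so it is bounded uniformly in $r$ by Corollary~\ref{ancona}.
It converges at triples of distinct points of $\Lambda$ by Proposition~\ref{kernels}.
It is zero near triples of $\Lambda^3$ with two equal entries.
By Proposition~\ref{measure} and ($*$), the integral in \eqref{sandwich} has a finite limit $\tau_D$ as $r\to R$.
So the lower and upper limits of $I^{(2)}(r)/I^{(1)}(r)^3$ both lie in $[\tau_D,\tau_D+\epsilon_D]$.
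Since $\epsilon_D\to0$, they are equal to a common finite number $\tau$.

Finally, $\Theta_r\geq1/g(e)$ by \eqref{trivial}, so $\tau\geq g(e)^{-3}\int\chi\,d\lambda^{\otimes3}$.
Fix three distinct points in the support of $\lambda$.
For large $D$, this triple is in the closure of $T_D$, so $\chi$ is positive near it.
Hence $\tau>0$.
\end{proof}

\section{From the Green function to the transition probabilities}\label{SLLT}

We conclude along the lines of \cite[Section~9]{GL}, and include the details.

\begin{proof}[Proof of Theorem~\ref{mainPR}]
The sums $I^{(1)}(r)$ and $I^{(2)}(r)$ are the diagonal entries of $(1-rP)^{-2}$ and $(1-rP)^{-3}$, so
$$I^{(1)}(r)=\sum_n(n+1)p_n(e,e)r^n,\qquad I^{(2)}(r)=\sum_n\binom{n+2}{2}p_n(e,e)r^n.$$
Thus $F(r)=r^2I^{(1)}(r)$ satisfies $F'(r)=2rI^{(2)}(r)$.
By Theorem~\ref{second}, $(F^{-2})'$ tends to $-4\tau R^{-5}$ as $r\to R$, while $F^{-2}$ tends to $0$.
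Integrating gives
\begin{equation}\label{sqrt}
I^{(1)}(sR)\sim\frac{1}{2\sqrt\tau}\,(1-s)^{-1/2}\qquad(s\uparrow1).
\end{equation}

Let $v\geq0$ be a non-zero finitely supported function on $\Gamma$.
If $q=2$, the Cayley graph defined by $\supp\mu$ is bipartite, and we require $v$ to be supported in one of the two classes.
Put $a_n=\langle(RP)^nv,v\rangle\geq0$ and $\Phi=\sum_{x,y}v(x)v(y)\phi(x,y)>0$.
By \eqref{phi} and \eqref{sqrt},
$$f(s):=\sum_n(n+1)a_ns^n=\langle(1-sRP)^{-2}v,v\rangle\sim\frac{\Phi}{2\sqrt\tau}\,(1-s)^{-1/2}.$$

If $q=2$, then $f(-s)=f(s)$.
If $q=1$, then $f(-s)$ stays bounded as $s\uparrow1$, because $-1$ is not in the spectrum of $RP$.
To check this, choose an odd $k$ with $\epsilon=R^kp_k(e,e)>0$.
The operator $M=(RP)^k-\epsilon\,\mathrm{Id}$ has non-negative entries, so $|\langle Mu,u\rangle|\leq\langle M|u|,|u|\rangle\leq(1-\epsilon)\|u\|^2$.
Hence the spectrum of $(RP)^k$ lies in $[-1+2\epsilon,1]$.

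In both cases, $f(s)+f(-s)\sim qf(s)$.
With $t=s^2$, this reads
$$\sum_n(2n+1)a_{2n}t^n\sim\ell\,(1-t)^{-1/2},\qquad\ell=\frac{q\Phi}{2\sqrt{2\tau}}.$$
Karamata's Tauberian theorem for power series with non-negative coefficients \cite[XIII.5]{Feller} gives
$$b_n:=\sum_{k\leq n}(2k+1)a_{2k}\sim\frac{2\ell}{\sqrt\pi}\sqrt n.$$
The sequence $a_{2n}=\|(RP)^nv\|^2$ is non-increasing, since $\|RP\|=1$.
So for every $j$,
$$b_j-b_n\leq a_{2n}\big((j+1)^2-(n+1)^2\big),$$
whether $j$ is larger or smaller than $n$.
Take $j=\lfloor\beta n\rfloor$ and let $n\to\infty$.
Then $\frac{2\ell}{\sqrt\pi}\frac{\sqrt\beta-1}{\beta^2-1}$ is a lower bound for $\liminf n^{3/2}a_{2n}$ if $\beta>1$, and an upper bound for $\limsup n^{3/2}a_{2n}$ if $\beta<1$.
Letting $\beta\to1$, we get
$$a_{2n}\sim\frac{\ell}{2\sqrt\pi}\,n^{-3/2}=\frac{q\Phi}{2\sqrt{\pi\tau}}\,(2n)^{-3/2}.$$

Apply this to $v=1_x+1_y$, $v=1_x$ and $v=1_y$, where $x$ and $y$ are in the same class if $q=2$.
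Subtracting gives
$$(2n)^{3/2}R^{2n}p_{2n}(x,y)\longrightarrow\frac{q\,\phi(x,y)}{2\sqrt{\pi\tau}}>0.$$
This is the theorem for even times.
For odd times, write $p_{2n+1}(x,y)=\sum_zp_1(x,z)p_{2n}(z,y)$.
The sum is finite, and if $q=2$ and $x,y$ are in different classes, it only involves points $z$ in the class of $y$.
The result follows from the even case and the identity $R\sum_zp_1(x,z)\phi(z,y)=\phi(x,y)$.
\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{mainPR} and Proposition~\ref{divergence}.\qed

\end{document}
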